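\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\St}{{\mathcal P}^1}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Equivariant maps of spheres]{Integer cohomology rings of spaces of equivariant maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $k\leq n$ and any commutative ring of coefficients, the space of maps $S^{2k-1}\to S^{2n-1}$ commuting with the Hopf action of the circle has the same cohomology ring as $\prod_{j<k}\Omega^{2j}S^{2n-1}$. Up to a change of grading, this is the Pontryagin ring of $\prod_{j<k}K(\Z,2j+1)$. The quaternionic analog also holds. We find all cases in which the space of equivariant maps is homotopy equivalent to this product of loop spaces, either integrally or at an odd prime. The calculation of the cohomology ring extends to a large class of non-free linear actions of compact groups.
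\end{abstract}

\keywords{Equivariant map, configuration space, symmetric product, Stiefel manifold}

\subjclass[2020]{55P91, 55R80, 55S15, 55P35}

\maketitle

\section{Main theorems}

Let $\F$ be $\C$ or ${\mathbb H}$, and let $d=2$ or $4$ be its real dimension. Fix natural numbers $k\leq n$ and set $N=dn-1$. Throughout, $R$ is an arbitrary commutative ring with unit, and $\Z_p=\Z/p\Z$.

\begin{definition} \rm
$E(k,n)$ is the space of continuous maps from $S^{dk-1}\subset\F^k$ to $S^N\subset\F^n$ that commute with the left multiplication by all elements of the group $S^{d-1}\subset \F$. We will compare it with the space
$$Y(k,n)=S^N\times\Omega^dS^N\times\Omega^{2d}S^N\times\dots\times\Omega^{d(k-1)}S^N .$$
\end{definition}

The linear maps in $E(k,n)$ form the Stiefel manifold $V_k(\F^n)$. The space $Y(k,n)$ contains the product of spheres $\Pi(k,n)=\prod_{j=0}^{k-1}S^{N-dj}$, embedded by the Freudenthal suspension maps. By Borel \cite{borel}, the cohomology rings of $V_k(\F^n)$ and $\Pi(k,n)$ are isomorphic. Vassiliev (\cite{V}, Theorem 1 and \S 7) proved that the restriction
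\begin{equation}\label{res}
H^*(E(k,n),\Z)\to H^*(V_k(\F^n),\Z)
\end{equation}
is onto and becomes an isomorphism over ${\mathbb Q}$, and he found an element of even order in its kernel. We calculate the entire left-hand ring. The answer uses the following notation, in which $S(t)$ is the permutation group.

\begin{definition} \rm
A {\em weighted polyhedron} is a finite bouquet $X=\bigvee X_a$ of connected compact polyhedra, with an even number $w_a$ assigned to each $X_a$. Set
$$\A(X,R)=\bigoplus_{t\geq0}\tilde H_*(X^{\wedge t}/S(t),R),$$
with the product induced by the maps $X^{\wedge s}\wedge X^{\wedge t}\to X^{\wedge(s+t)}$. The space $X^{\wedge t}/S(t)$ is the bouquet of the spaces $\bigwedge_a (X_a^{\wedge t_a}/S(t_a))$ with $\sum t_a=t$. An $i$-dimensional homology class of such a summand is given the {\em degree} $\sum t_aw_a-i$.
\end{definition}

Apart from its grading, $\A(X,R)$ is the Pontryagin ring of the product of the Eilenberg--MacLane spaces $K(\tilde H_j(X,\Z),j)$, see \cite{dold}, \cite{DT}. Its explicit calculation is due to Cartan \cite{cartan}, and that of the grading by $t$ to Milgram \cite{milgram}.

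\begin{theorem}\label{main}
For any $k\leq n$ and any $R$ there are isomorphisms of graded rings
\begin{equation}\label{iso}
H^*(E(k,n),R)\simeq H^*(Y(k,n),R)\simeq \A\Big(\bigvee_{j=0}^{k-1}S^{dj+1},R\Big),
\end{equation}
where all the spheres have weight $dn$. In particular, as an ungraded ring, $H^*(E(k,n),R)$ does not depend on $n$ and is the Pontryagin ring of $\prod_{j=0}^{k-1}K(\Z,dj+1)$.

For $R=\Z$, the first isomorphism identifies $(\ref{res})$ with the restriction $H^*(Y(k,n),\Z)\to H^*(\Pi(k,n),\Z)$.
\end{theorem}

\begin{corollary}\label{tors}
Let $2\leq k\leq n$, and let $p$ be any prime.

1. The $p$-primary part of the kernel of $(\ref{res})$ is trivial in dimensions below $pd(n-k+1)-1$, and is equal to $\Z_p$ in this dimension.

2. If $d=k=2$, then this $p$-primary part is annihilated by $p$. In all other cases it contains elements of order $p^e$ for every $e$.

3. The integer spectral sequences of \cite{V}, \S\S 4, 5, degenerate at the first term.
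\end{corollary}

The first isomorphism (\ref{iso}) is rarely induced by a map of spaces. Call a map a {\em $p$-equivalence} if it induces an isomorphism of homology with coefficients in the localization $\Z_{(p)}$. Two spaces are {\em $p$-equivalent} if they are connected by a chain of such maps.

\begin{theorem}\label{type}
1. For an odd prime $p$, the spaces $E(k,n)$ and $Y(k,n)$ are $p$-equivalent if and only if either $d(k-1)<2p-2$, or $d(k-1)=2p-2$ and $p$ divides $n$.

2. These spaces are homotopy equivalent if and only if either $k=1$, or $d=k=2$ and $n\in\{2,4\}$.
\end{theorem}

Our calculation does not require the action to be free. Let $W$ be a finite-dimensional unitary representation of a compact Lie group $G$, let $U\subset W$ be an invariant real subspace, and let $S(U)\subset S(W)$ be their unit spheres. For any conjugacy class of stabilizers $H$ of points of $S(U)$, denote by $M_H\subset S(U)/G$ the manifold of orbits of type $H$, and set $w_H=\dim_\R W^H$. We write $M^+$ for the one-point compactification of $M$, and $\bar H_*$ for Borel--Moore homology.

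\begin{theorem}\label{groups}
Suppose that either the identity component of the center of $G$ has no fixed points in $S(U)$, or $G$ fixes a non-zero vector orthogonal to $U$. Then the cohomology ring with coefficients in $R$ of the space of equivariant maps $S(U)\to S(W)$ is isomorphic to $\A(\bigvee_H\Sigma M_H^+,R)$, where $\Sigma M_H^+$ has weight $w_H$.

If all the groups $\bar H_j(M_H,\Z)$ are free, of ranks $b_{H,j}$, then it is also isomorphic to the cohomology ring of $\prod_{H,j}(\Omega^jS^{w_H-1})^{b_{H,j}}$.
\end{theorem}

In particular, this covers all linear actions of tori without fixed points in $S(U)$.
\medskip

\noindent
{\bf Remarks.} The proofs rely on several known ideas. Configuration models of spaces of sections, and their stable splittings, come from \cite{mcduff}, \cite{bod}, \cite{hess}, \cite{MT}. If $R$ is a field, then the additive part of Theorem \ref{main} can be extracted from these splittings and the theorem of B\"odigheimer, Cohen and Taylor \cite{BCT}. Poincar\'e duality between configuration spaces and symmetric products is used in \cite{LM}, \cite{BCM}, \cite{kallel}. The superposition product of configurations is studied by Randal-Williams \cite{RW}, who obtains a rational relative of our Proposition \ref{dual}. The contribution of the present work is the calculation over $\Z$, together with the cup product. Theorem \ref{type} is an analog of the results on $p$-regularity of Stiefel manifolds, see \cite{yam}.

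\section{Preliminaries}

For a vector space or a vector bundle $\eta$, denote by $S^\eta$ its fiberwise one-point compactification. The space of $t$-element subsets of $M$ is denoted by $B(M,t)$. All topologies are taken compactly generated.

\begin{definition} \rm
Let $M$ be the interior of a compact smooth manifold with boundary; its components $M_a$ may have different dimensions. A real vector bundle $\zeta$ over $M$ is {\em admissible} if its rank is everywhere positive, its total space is oriented, and all components of this total space are odd-dimensional. Let $w_a-1$ be the dimension of the component over $M_a$. Denote by $\Gamma(M,\zeta)$ the space of sections of $S^{TM\oplus\zeta}$ that are equal to $\infty$ outside a compact set.
\end{definition}

Theorems \ref{main} and \ref{groups} will be deduced from the following statement. Euler classes are always taken with coefficients in the integer orientation sheaf of the bundle.

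\begin{theorem}\label{gen}
Let $\zeta$ be admissible, and let $X=\bigvee\Sigma M_a^+$ with the weights $w_a$. Then there is an isomorphism of graded $R$-modules
$$H^*(\Gamma(M,\zeta),R)\simeq\A(X,R).$$
If the Euler class $e(\zeta)$ is zero, then it is an isomorphism of rings.
\end{theorem}

Let $C$ be the space of finite subsets of the total space of $\zeta$ having at most one point in each fiber. It is topologized so that a point disappears when it goes to infinity in its fiber. In other words, $C$ is the configuration space of $M$ with labels in the bundle of pointed spheres $S^\zeta$. These spheres are connected, so the approximation theorem for twisted labels applies.

\begin{proposition}[see \cite{hess}; \cite{MT}, \S 3.1]\label{scan}
The spaces $C$ and $\Gamma(M,\zeta)$ are weakly homotopy equivalent. \hfill $\Box$
\end{proposition}

\begin{lemma}[cf. \cite{dold}]\label{ldold}
For a weighted polyhedron $X$, the graded ring $\A(X,R)$ is determined by $R$ and the graded groups $\bigoplus_{w_a=w}\tilde H_*(X_a,\Z)$ for all $w$.
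\end{lemma}

\noindent
{\it Proof.} Realize the $X_a$ by pointed simplicial sets. Let $A_w$ be the reduced free simplicial abelian group on the bouquet of all $X_a$ of weight $w$. The reduced chains of the spaces $X^{\wedge t}/S(t)$ form the simplicial ring $R\otimes\mbox{Sym}(\bigoplus_wA_w)$, and $\A(X,R)$ is its homology with the shuffle product.

A non-negatively graded complex of free abelian groups is determined by its homology up to chain homotopy equivalence. By the Dold--Kan correspondence, $A_w$ is therefore determined by its homology up to simplicial homotopy equivalence. A functor applied dimensionwise preserves simplicial homotopies. Hence such equivalences induce a weight-preserving homomorphism of our simplicial rings which is bijective in homology. \hfill $\Box$

\begin{corollary}\label{loops}
Suppose that $\zeta$ is admissible, $e(\zeta)=0$, and the groups $\bar H_j(M_a,\Z)$ are free of ranks $b_{a,j}$. Then $\Gamma(M,\zeta)$ and $\prod_{a,j}(\Omega^jS^{w_a-1})^{b_{a,j}}$ have isomorphic cohomology rings over any $R$.
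\end{corollary}

\noindent
{\it Proof} (assuming Theorem \ref{gen}). Let $M'$ be the disjoint union, over all $a$ and $j$, of $b_{a,j}$ copies of $\R^j$. Supply these copies with trivial bundles of rank $w_a-1-j>0$. The resulting bundle $\zeta'$ is admissible, $e(\zeta')=0$, and $\Gamma(M',\zeta')$ is weakly equivalent to our product. Apply Theorem \ref{gen} to $\zeta$ and $\zeta'$, and then Lemma \ref{ldold}. \hfill $\Box$

\section{The additive structure}

In this section and the next one, the coefficients $R$ are omitted from the notation.

Let $C_t\subset C$ consist of the subsets with at most $t$ points. The inclusions $C_{t-1}\subset C_t$ are cofibrations. The quotient $D_t=C_t/C_{t-1}$ is the Thom space of the bundle $\zeta_t$ over $B(M,t)$ whose fiber over $b$ is $\bigoplus_{x\in b}\zeta_x$. We set $D_0=S^0$.

We represent cohomology classes by maps to the topological abelian groups $K_q=K(R,q)$ of \cite{mccord}. Such a group is the realization of the reduced free simplicial $R$-module on $(S^1)^{\wedge q}$. The sum of classes corresponds to the pointwise sum of maps, and the product to the obvious bilinear pairing $K_q\times K_{q'}\to K_{q+q'}$.

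For a pointed map $\alpha:D_t\to K_q$, define $J\alpha:C\to K_q$ by
\begin{equation}\label{J}
J\alpha(c)=\sum_{c'\subset c,\ |c'|=t}\alpha(c').
\end{equation}
This map is continuous, because all summands involving a disappearing point become zero. The construction preserves sums and homotopies, so it defines homomorphisms $J:\tilde H^q(D_t)\to H^q(C)$. This is the cohomological form of the maps that give the stable splitting in \cite{bod}.

\begin{proposition}\label{split}
The map $J:\bigoplus_{t\geq0}\tilde H^*(D_t)\to H^*(C)$ is an isomorphism.
\end{proposition}

\noindent
{\it Proof.} We prove by induction that $J$ maps $\bigoplus_{t\leq m}\tilde H^*(D_t)$ isomorphically onto $H^*(C_m)$. This is clear for $m=0$. The induction hypothesis implies that $H^*(C_m)\to H^*(C_{m-1})$ is onto, so the sequence
$$0\to\tilde H^*(D_m)\to H^*(C_m)\to H^*(C_{m-1})\to0$$
is exact. For $\alpha:D_m\to K_q$, the restriction of $J\alpha$ to $C_m$ is the composition of $\alpha$ with the projection $C_m\to D_m$. The induction step now follows from the five lemma. Finally, the rank of $\zeta_t$ is at least $t$, so in any given dimension both sides stabilize as $m$ grows. \hfill $\Box$
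\medskip

Let $Z$ be the total space of $\zeta\oplus\R$, and let $Z_t$ be the space of $t$-element subsets of $Z$ whose points have distinct projections to $M$. Let $L_t\subset Z_t$ be the closed submanifold consisting of the subsets of $M\times\R\subset Z$.

All components of $Z$ are oriented and even-dimensional, so $Z_t$ is canonically oriented. Its part consisting of subsets with $t_a$ points over each $M_a$ has dimension $w=\sum t_aw_a$. Forgetting the coordinates in $\R$ gives a homotopy equivalence of pairs $(Z_t,Z_t\setminus L_t)\to(\zeta_t,\zeta_t\setminus0)$. By Poincar\'e--Alexander duality we obtain
\begin{equation}\label{PD}
\tilde H^q(D_t)\simeq H^q(Z_t,Z_t\setminus L_t)\simeq\bar H_{w-q}(L_t),
\end{equation}
where the last group is understood as the sum over all these parts.

The manifold $L_t$ is open in the symmetric power $SP^t(M\times\R)$. The one-point compactification of this symmetric power is $X^{\wedge t}/S(t)$.

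\begin{proposition}\label{dual}
The restriction $\bar H_*(SP^t(M\times\R))\to\bar H_*(L_t)$ is an isomorphism.
\end{proposition}

\noindent
{\it Proof.} Filter the complement of $L_t$ by the number of distinct projections to $M$ of the $t$ points. The difference of two consecutive terms of this closed filtration is a finite disjoint union of fiber bundles over manifolds. Their fibers are of the form $\prod_i SP^{m_i}(\R)$, with some $m_i\geq2$. We have
$$SP^m(\R)=\{y_1\leq\dots\leq y_m\}\cong\R\times[0,\infty)^{m-1},$$
and the Borel--Moore homology of a closed ray is trivial. Hence the Borel--Moore homology of these fibers, of these bundles, and of the entire complement of $L_t$ is trivial. \hfill $\Box$
\medskip

Propositions \ref{scan}--\ref{dual} and formula (\ref{PD}) prove the first assertion of Theorem \ref{gen}.

\section{The multiplicative structure}

Fix $s$ and $t$. For $0\leq i\leq\min(s,t)$, let $B_i$ be the space of pairs $(b',b'')\in B(M,s)\times B(M,t)$ with exactly $i$ common points. The union of configurations defines a finite covering $\pi_i:B_i\to B(M,s+t-i)$. Let $T_i$ be the Thom space of $\pi_i^*\zeta_{s+t-i}$. Restricting a labeled configuration to $b'$ and to $b''$, we get a map
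$$\delta_i:T_i\to D_s\wedge D_t .$$
Denote by $\pi_{i!}:\tilde H^*(T_i)\to\tilde H^*(D_{s+t-i})$ the transfer of our covering.

\begin{lemma}\label{cartan}
For any $\alpha\in\tilde H^*(D_s)$ and $\beta\in\tilde H^*(D_t)$,
\begin{equation}\label{prod}
J\alpha\smile J\beta=\sum_{i=0}^{\min(s,t)}J\big(\pi_{i!}\,\delta_i^*(\alpha\times\beta)\big).
\end{equation}
\end{lemma}

\noindent
{\it Proof} (cf. \cite{AK} for related formulas). Represent $\alpha$ and $\beta$ by maps. By bilinearity, $J\alpha(c)\cdot J\beta(c)$ is the sum of the products $\alpha(c')\beta(c'')$ over all pairs of subsets $c',c''\subset c$ of cardinalities $s$ and $t$. Collecting the terms with the same union $c'\cup c''$, we write it as $\sum_iJ\gamma_i(c)$, where $\gamma_i$ is the map on $D_{s+t-i}$ given by
$$\gamma_i(c)=\sum_{c'\cup c''=c}\alpha(c')\beta(c'').$$
Thus $\gamma_i$ is obtained from the map $(\alpha\cdot\beta)\circ\delta_i$ by summation over the sheets of $\pi_i$. This summation preserves homotopies. On simplicial maps, and hence on the corresponding cocycles, it is the definition of the transfer. \hfill $\Box$

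\begin{lemma}\label{euler}
If $e(\zeta)=0$, then $e(\zeta_i)=0$ for all $i\geq1$.
\end{lemma}

\noindent
{\it Proof.} Over any component of $B(M,i)$, the bundle $\zeta_i$ is an external sum of similar bundles associated with the components of $M$. So we may assume that $M$ is connected. Let $r$ be the rank of $\zeta$.

Choose a cell decomposition of the disc bundle $D\zeta$ in which the sphere bundle $S\zeta$ and the zero section are subcomplexes. Represent the Thom class by a cellular cocycle $\tau$ of the pair $(D\zeta,S\zeta)$ with coefficients in the orientation sheaf of $\zeta$. Its restriction to the zero section is a coboundary. Subtracting the coboundary of a cochain supported on the cells of the zero section, we can assume that this restriction is the zero cochain.

Let ${\mathcal E}$ be a contractible cell complex on which $S(i)$ acts by freely permuting the cells. Consider the cocycle $\tau\times\dots\times\tau\times1$ on $(D\zeta,S\zeta)^i\times{\mathcal E}$. A transposition of two factors produces the sign $(-1)^r$, and the same sign appears in its action on the orientations of the fibers of $\zeta^i$. Therefore this cocycle descends to a Thom cocycle of the bundle
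$$(\zeta^i\times{\mathcal E})/S(i)\to(M^i\times{\mathcal E})/S(i).$$
It vanishes on the zero section, so the Euler class of this bundle is zero.

The space of ordered $i$-point configurations is a free $S(i)$-subspace of $M^i$, and hence admits an equivariant map to ${\mathcal E}$. Consequently $\zeta_i$ is induced from this bundle. \hfill $\Box$

\begin{corollary}\label{vanish}
If $e(\zeta)=0$, then all summands of $(\ref{prod})$ with $i>0$ are zero.
\end{corollary}

\noindent
{\it Proof.} The map $\delta_i$ passes through the Thom space of the restriction of $\zeta_s\times\zeta_t$ to $B_i$. The map from $T_i$ to this Thom space is induced by an embedding of vector bundles over $B_i$, which is diagonal at the common points of $b'$ and $b''$. The cokernel of this embedding is induced from $\zeta_i$ by the map $(b',b'')\mapsto b'\cap b''$. Under the Thom isomorphisms with local coefficients, the embedding acts in cohomology as multiplication by the Euler class of the cokernel. This class is zero by Lemma \ref{euler}. \hfill $\Box$
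\medskip

\noindent
{\it End of the proof of Theorem \ref{gen}.} It remains to identify the summand of (\ref{prod}) with $i=0$. Let $Z_{s,t}\subset Z_s\times Z_t$ be the open set of pairs with disjoint projections to $M$. The union map $Z_{s,t}\to Z_{s+t}$ is an orientation-preserving finite covering. The preimage of $L_{s+t}$ under it is $L_{s,t}=Z_{s,t}\cap(L_s\times L_t)$.

The class $\pi_{0!}\delta_0^*(\alpha\times\beta)$ is obtained in three steps: the cross product, the restriction to $Z_{s,t}$, and the transfer to $Z_{s+t}$. The duality (\ref{PD}) turns these into the cross product of Borel--Moore classes, the restriction to $L_{s,t}$, and the direct image in $L_{s+t}$. With the Koszul sign convention for the cap product no signs appear, since all the manifolds $Z_t$ are even-dimensional.

On the other hand, the product in $\A(X,R)$ is the cross product followed by the direct image under the proper map
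$$SP^s(M\times\R)\times SP^t(M\times\R)\to SP^{s+t}(M\times\R).$$
The preimage of the open set $L_{s+t}$ under this map is exactly $L_{s,t}$. Proper direct images commute with restrictions to open subsets. Hence the isomorphisms of Proposition \ref{dual} identify the two products. \hfill $\Box$
\medskip

\noindent
{\bf Remark.} The condition on $e(\zeta)$ cannot be omitted. If $e(\zeta)$ is non-zero mod 2, then the Thom class in $\tilde H^*(D_1,\Z_2)$ has a non-zero square, and hence so does its image under $J$. In $\A(X,\Z_2)$, however, all elements of positive degree have zero squares \cite{cartan}.

\section{The case of Hopf actions}

\noindent
{\it Proof of Theorem \ref{main}.} The space $E(k,n)$ is the space of sections of the unit sphere bundle $S(\xi)$ of
$$\xi=(S^{dk-1}\times\F^n)/S^{d-1}\to\F P^{k-1}.$$
For $x\in S^{dk-1}\subset S^N$, the stereographic projection from $-x$ identifies $S^N$ with $S^{x^\perp}$, where $x^\perp$ is the real orthogonal complement of $x$ in $\F^n$. This identification is equivariant. The space $x^\perp$ is the sum of the horizontal space of the Hopf bundle at $x$, the tangent space of the orbit of $x$, and $\F^{n-k}$. The last two summands define a bundle $\zeta$ of rank $d(n-k+1)-1$ over $\F P^{k-1}$, and
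\begin{equation}\label{xi}
S(\xi)\cong S^{T\F P^{k-1}\oplus\zeta},\qquad \xi\cong T\F P^{k-1}\oplus\zeta\oplus\R .
\end{equation}
Thus $E(k,n)=\Gamma(\F P^{k-1},\zeta)$. The base is simply connected and has no odd-dimensional cohomology, so $\zeta$ is admissible and $e(\zeta)=0$. The isomorphisms (\ref{iso}) now follow from Theorem \ref{gen}, Lemma \ref{ldold} and Corollary \ref{loops}.

The restriction $H^*(Y(k,n),\Z)\to H^*(\Pi(k,n),\Z)$ is onto, because each Freudenthal map is bijective in the lowest non-trivial reduced cohomology group. It is a rational isomorphism, because all the spheres involved are odd-dimensional. By \cite{V}, the map (\ref{res}) has the same two properties. The targets of both maps are torsion-free, so both are the projections onto the quotient by torsion. Any ring isomorphism of their sources therefore identifies them. \hfill $\Box$
\medskip

\noindent
{\it Proof of Corollary \ref{tors}.} As we have just seen, the kernel of (\ref{res}) is the torsion subgroup.

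1. For even $m\geq2$ and odd $r$, the first $p$-torsion in $H_*(\Omega^mS^{m+r},\Z)$ is a group $\Z_p$ in dimension $p(r+1)-2$, see \cite{CLM}, Part III. Among the factors of $Y(k,n)$, the smallest $r$ is $d(n-k+1)-1$, and it occurs once. It remains to apply the K\"unneth and universal coefficient formulas.

2. By \cite{cartan}, the $p$-torsion of $H_*(K(\Z,3),\Z)$ is annihilated by $p$, while that of $H_*(K(\Z,5),\Z)$ has unbounded order. The product in Theorem \ref{main} is $S^1\times K(\Z,3)$ if $d=k=2$, and has the factor $K(\Z,5)$ otherwise.

3. The first term of these spectral sequences is
$$E_1^{-t,q}=\bar H_{dnt-q}(B(\F P^{k-1},t),\pm\Z),\qquad t\geq1,$$
where $\pm\Z$ is the sign local system. The manifold $L_t$ is a $t$-dimensional vector bundle over $B(\F P^{k-1},t)$ with orientation sheaf $\pm\Z$. By (\ref{PD}) and Proposition \ref{split}, in each total dimension the term $E_1$ is isomorphic to the finitely generated group to which the sequence converges. Comparing ranks, we see that all differentials have finite images. A non-zero differential would then decrease the order of the torsion subgroup, and neither the other differentials nor the extensions can increase it. \hfill $\Box$

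\section{On the homotopy type}

Write $\xi=n\lambda$, where $\lambda$ is the bundle with fiber $\F$, and let $u=e(\lambda)$ be the generator of $H^d(\F P^{k-1},\Z)$. By (\ref{xi}), the Thom class of $T\F P^{k-1}\oplus\zeta$ defines a generator $\tau$ of $H^N(S(\xi),\Z)\simeq\Z$. Using the evaluation map $ev:E(k,n)\times\F P^{k-1}\to S(\xi)$, define classes $x_j\in H^{N-dj}(E(k,n),\Z)$ by
\begin{equation}\label{xj}
ev^*\tau=\sum_{j=0}^{k-1}x_j\times u^j .
\end{equation}

Up to sign, $x_j$ is the class $[\Xi_{j+1}]$ of \cite{V}, \S 3: the intersection index with the set of maps fixing some orbit in $\F^{j+1}$. As shown there, $x_j$ restricts to a generator on the fiber $S^{N-dj}$ of the bundle $V_{j+1}(\F^n)\to V_j(\F^n)$. (The fiber over the opposite of the standard frame meets this set once, transversally.) Hence the $x_j$ generate the ring $H^*(V_k(\F^n),\Z)$, which is the quotient of $H^*(E(k,n),\Z)$ by torsion.

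Let $p$ be an odd prime, $h=(2p-2)/d$, and let $\St$ be the first Steenrod power mod $p$.

\begin{lemma}\label{steen}
$\St x_{j+h}=\frac d2(n-j)\,x_j$ \ for \ $0\leq j\leq k-1-h$.
\end{lemma}

\noindent
{\it Proof.} The operation $\St$ multiplies the Thom class of $\lambda$ by $\frac d2u^h$. For $d=2$ this is immediate. For $d=4$ it follows by restriction to $S^1\subset S^3$, under which $\lambda$ splits into two equal complex line bundles. Hence $\St u=\frac d2u^{h+1}$ and, by (\ref{xi}), $\St\tau=\frac d2nu^h\tau$. Apply $\St$ to (\ref{xj}) and compare the coefficients of $u^{j+h}$. \hfill $\Box$
\medskip

\noindent
{\it Proof of necessity in Theorem \ref{type}(1).} Suppose that $E(k,n)$ and $Y(k,n)$ are $p$-equivalent. The restriction to the factor $S^{N-dj}$ of $\Pi(k,n)$ gives a surjective ring homomorphism $H^*(E(k,n),\Z_{(p)})\to H^*(S^{N-dj},\Z_{(p)})$. It kills the torsion and all $x_i$ with $i\neq j$, so it takes $x_j$ to a generator. The corresponding homomorphism mod $p$ commutes with $\St$, which acts trivially in the sphere. By Lemma \ref{steen}, $p$ divides $n-j$ for all $0\leq j\leq k-1-h$. This means that either $k-1<h$, or $k-1=h$ and $p$ divides $n$. \hfill $\Box$
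\medskip

Sufficiency follows from the next two lemmas. Both proofs use induction on $k$, via the restriction of sections to $\F P^{k-2}$. For $k\geq 2$ this restriction is a fibration with fiber $\Omega^{d(k-1)}S^N$. Its base is simply connected, since $N-d(k-2)\geq3$. So a map of two such fibrations is a $p$-equivalence if it is one on the bases and on the fibers.

\begin{lemma}
Under the conditions of Theorem \ref{type}$(1)$, the space $E(k,n)$ is $p$-equivalent to $\Map(\F P^{k-1},S^N)$.
\end{lemma}

\noindent
{\it Proof.} We construct maps $g_j:S^N\to V_j(\F^n)$, $j\leq k$, such that $g_j^*x_0$ is not divisible by $p$. Let $g_1$ be the identity map. The obstruction $o$ to lifting $g_j$ to $V_{j+1}(\F^n)$ lies in the finite group $\pi_{N-1}(S^{N-dj})$. It is enough to show that its order is prime to $p$, since we can then lift a suitable multiple of $g_j$.

For odd $l$, the group $\pi_{l+i}(S^l)$ has no $p$-torsion if $0<i<2p-3$, and for $i=2p-3$ its $p$-component is detected by $\St$ in the mapping cone \cite{toda}. So the only case to consider is $j=h$, where $p$ divides $n$. A lift of $g_h$ over the top cell of $S^N$ defines a map
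$$S^{N-dh}\cup_oe^N\to V_{h+1}(\F^n).$$
It takes $x_h$ and $x_0$ to generators of the two non-trivial reduced cohomology groups mod $p$. Since $\St x_h=0$ by Lemma \ref{steen}, the $p$-component of $o$ is zero.

The formula $(x,y)\mapsto g_k(y)(x)$ defines a fiberwise map $\F P^{k-1}\times S^N\to S(\xi)$, whose degree on the fibers is prime to $p$. By induction on $k$, it induces a $p$-equivalence of the spaces of sections. \hfill $\Box$

\begin{lemma}
If $d(k-1)\leq2p-2$, then $\Map(\F P^{k-1},S^N)$ is $p$-equivalent to $Y(k,n)$.
\end{lemma}

\noindent
{\it Proof.} In both spaces we can replace $S^N$ by its $p$-localization $T$. This is an $H$-space \cite{adams2}, so the suspension map $T\to\Omega\Sigma T$ has a left homotopy inverse $\rho$.

There is a map $(S^2)^{dj/2}\to\F P^j$ of degree $(dj/2)!$: it is the symmetrization $(S^2)^{dj/2}\to\C P^{dj/2}$, followed for $d=4$ by the standard map $\C P^{2j}\to{\mathbb H}P^j$. For $j<k$ this degree is prime to $p$. The top cell of a product of spheres splits off after one suspension, so we obtain maps $\sigma_j:S^{dj+1}\to\Sigma(\F P^j_+)$ of the same degree.

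For $f:\F P^{k-1}\to T$, consider $\Sigma f\circ\sigma_j$ as a point of $\Omega^{dj}(\Omega\Sigma T)$, and let $\psi_j(f)\in\Omega^{dj}T$ be its image under $\rho$. The maps $\psi_0,\dots,\psi_{k-2}$ depend only on the restriction of $f$ to $\F P^{k-2}$. On the fiber $\Omega^{d(k-1)}T$ of this restriction, $\psi_{k-1}$ multiplies all homotopy groups by the degree of $\sigma_{k-1}$. By induction, $(\psi_0,\dots,\psi_{k-1})$ is a weak equivalence. \hfill $\Box$
\medskip

\noindent
{\it Proof of Theorem \ref{type}(2).} For $k=1$ both spaces are $S^N$. If $d=k=2$ and $n$ is even, then $w_2(\xi)=0$, so $\xi$ is trivial as a real bundle over $S^2$. Then $E(2,n)=\Map(S^2,S^N)$. For $N=3$ and $7$ this space splits as $S^N\times\Omega^2S^N$, since $S^N$ is an $H$-space.

Conversely, let $k\geq2$, and let $\varphi:S^N\times S^{N-d}\to E(k,n)$ be the restriction of a homotopy equivalence $Y(k,n)\to E(k,n)$ to the first two factors of $\Pi(k,n)$. As above, $\varphi^*x_0$ and $\varphi^*x_1$ restrict to generators on $S^N$ and $S^{N-d}$ respectively. In particular, $\varphi|_{S^N}$ defines a fiber homotopy trivialization of $S(\xi)$. Hence there is a map $S(\xi)\to S^N$ which takes the fundamental cohomology class to $\pm\tau$. Composing it with $ev$ and $\varphi$, we get a map
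$$S^N\times(S^{N-d}\times\F P^1)\to S^N .$$
By (\ref{xj}), it has degree $\pm1$ on each of the two $N$-dimensional factors.

Its Hopf construction is a map $S^N*(S^{N-d}\times S^d)\to S^{N+1}$. The usual calculation (\cite{SE}, Chapter I, \S 5) shows that in its mapping cone the square of the class coming from $S^{N+1}$ generates the top cohomology group. The top cell $S^{2N+1}$ splits off from the join, so we get a map $S^{2N+1}\to S^{N+1}$ of Hopf invariant $\pm1$. By \cite{adams1}, $dn$ is equal to $4$ or $8$. Thus $n$ is not divisible by $3$, and statement 1 with $p=3$ gives $d(k-1)<4$. Therefore $d=k=2$ and $n\in\{2,4\}$. \hfill $\Box$

\section{The case of arbitrary compact groups}

We use the notation of Theorem \ref{groups}. The points of $S(U)$ with stabilizer exactly $H$ form a principal bundle over $M_H$, whose group is the quotient $N(H)/H$ of the normalizer of $H$. Let $\zeta_H$ be the vector bundle associated with it and with the representation
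\begin{equation}\label{rep}
\mbox{Lie}(N(H)/H)\oplus(U^\perp)^H .
\end{equation}

\begin{lemma}\label{adm}
The bundles $\zeta_H$ are admissible, their total spaces have dimensions $w_H-1$, and $e(\zeta_H)=0$.
\end{lemma}

\noindent
{\it Proof.} The successive equivariant blowing up of the deeper strata represents $M_H$ as the interior of a compact manifold with corners, see \cite{AM}. The bundle $TM_H\oplus\zeta_H\oplus\R$ is associated with the complex representation $W^H$, so it is oriented and has even rank $w_H$.

The representation (\ref{rep}) contains a non-zero invariant vector. Under the second hypothesis of the theorem this is obvious. Under the first one, the identity component of the center of $G$ is not contained in $H$, so its Lie algebra has a non-zero image in $\mbox{Lie}(N(H)/H)$. Thus $\zeta_H$ has a nowhere vanishing section. \hfill $\Box$
\medskip

The next lemma is a version of the familiar splitting by orbit types, cf. \cite{hau}.

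\begin{lemma}\label{orbit}
The space of equivariant maps $S(U)\to S(W)$ is weakly homotopy equivalent to $\prod_H\Gamma(M_H,\zeta_H)$.
\end{lemma}

\noindent
{\it Proof.} For a $G$-manifold $Q$, let $\Gamma_G(Q)$ be the space of compactly supported equivariant sections of $S^{TQ\oplus U^\perp}$. By the stereographic projection, our space of maps is $\Gamma_G(S(U))$.

Let $Q\subset S(U)$ be an open union of orbit type strata, and let $Q'\subset Q$ be a stratum whose stabilizer $H$ is maximal in $Q$. It is a closed submanifold of $Q$. By induction on the number of strata, it is enough to prove that
\begin{equation}\label{step}
\Gamma_G(Q)\sim\Gamma_G(Q\setminus Q')\times\Gamma(M_H,\zeta_H).
\end{equation}
At a point $x$ with stabilizer $H$, an equivariant section takes its value in the compactification of $(T_xQ\oplus U^\perp)^H$. This space lies in $T_xQ'\oplus U^\perp$ and is the fiber of $TM_H\oplus\zeta_H$. Hence the restriction to $Q'$ is a Serre fibration $\Gamma_G(Q)\to\Gamma(M_H,\zeta_H)$. Its base is connected, since the rank of $\zeta_H$ is positive.

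Identify an invariant tubular neighborhood of $Q'$ with its normal bundle $\nu$, so that the disc subbundles are closed in $Q$. Over this neighborhood, identify $TQ$ with the pullback of $TQ'\oplus\nu$. Any section $s$ over $Q'$ has the equivariant extension
$$\tilde s(x,v)=s(x)\wedge\frac v{1-|v|}\ \in\ S^{T_xQ'\oplus U^\perp}\wedge S^{\nu_x}\qquad(|v|<1),$$
which is set equal to $\infty$ outside the unit disc bundle $D\nu$. Gluing sections with disjoint supports, we get a map
$$\Gamma_G(Q\setminus D\nu)\times\Gamma(M_H,\zeta_H)\to\Gamma_G(Q)$$
over $\Gamma(M_H,\zeta_H)$. On the fibers over the section $\infty$, it is the inclusion of $\Gamma_G(Q\setminus D\nu)$ into the space of sections equal to $\infty$ on $Q'$. This inclusion is a weak equivalence, as is seen by contracting a slightly larger disc bundle radially onto $Q'$. So our map is a weak equivalence. The manifolds $Q\setminus D\nu$ and $Q\setminus Q'$ are equivariantly diffeomorphic, which proves (\ref{step}). \hfill $\Box$
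\medskip

\noindent
{\it Proof of Theorem \ref{groups}.} By Lemmas \ref{adm} and \ref{orbit}, we can apply Theorem \ref{gen} and Corollary \ref{loops} to the disjoint union of the manifolds $M_H$. \hfill $\Box$
\medskip

\noindent
{\bf Example.} Let $G=S^1$ act on $U=\C^a\oplus\C^b$ and on $W=\C^{a'}\oplus\C^{b'}\supset U$ with weight $1$ on the first summands and weight $m\geq2$ on the second ones. The two strata are $\C P^{b-1}$ and an open $2b$-disc bundle over $\C P^{a-1}$. So, over any $R$, the space of equivariant maps $S(U)\to S(W)$ has the cohomology ring of
$$\prod_{j=0}^{b-1}\Omega^{2j}S^{2b'-1}\times\prod_{j=b}^{a+b-1}\Omega^{2j}S^{2a'+2b'-1}.$$

\end{document}
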